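\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Qns}{\mathcal Q^{\mathrm{ns}}}
\newcommand{\dd}{\mathrm d}

\title[The smallest Teichm\"uller curve in genus two]
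  {Elliptic Elements and the Smallest Teichm\"uller Curve in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su and Zhong proved that every Teichm\"uller curve generated by a
holomorphic quadratic differential in genus two has hyperbolic area at
least \(3\pi/5\), with equality only for the double pentagon.  We give
a short elementary proof.  A Veech group of area at most \(3\pi/5\)
contains elliptic elements of order two and of order three, four or
five.  Each elliptic element rotates the six hyperelliptic branch
points, and counting orbits shows that only the regular octagon and the
double pentagon have both kinds.  One trace computation removes the
octagon.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{half-translation surface} \((X,q)\) consists of a closed
Riemann surface \(X\) and a holomorphic quadratic differential
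\(q\neq0\).  Off the zeros of \(q\), the local primitives of
\(\sqrt q\) form an atlas of \emph{natural coordinates} with transition
maps \(z\mapsto\pm z+c\).  We call \(q\) a \emph{square} if
\(q=\omega^2\) for a holomorphic one-form \(\omega\), and we then
identify the \emph{translation surface} \((X,\omega)\) with
\((X,\omega^2)\).  In genus two there are five strata.  The squares
form \(\cH(2)\) and \(\cH(1,1)\), labelled by the zero orders of
\(\omega\).  The nonsquares form \(\Qns(2,2)\), \(\cQ(2,1,1)\) and
\(\cQ(1,1,1,1)\), labelled by the zero orders of \(q\).

An \emph{affine automorphism} of \((X,q)\) is an orientation-preserving
homeomorphism that permutes the zeros and is affine in natural
coordinates.  The linear parts of these maps, taken up to sign, form
the \emph{projective Veech group} \(\Gamma(X,q)<\PSL_2(\R)\).  When
this group is a lattice, \(\Gamma(X,q)\backslash\Hh\) is the
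\emph{Teichm\"uller curve} of \((X,q)\).  We measure its area in
curvature \(-1\).

The basic example is Veech's \emph{double pentagon}, glued from two
regular pentagons, whose group is the triangle group
\(\Delta(2,5,\infty)\) \cite{Veech}.  Earle and Gardiner
\cite[p.~166]{EG} asked whether any Teichm\"uller curve in genus two is
smaller.  Su and Zhong recently gave the following answer.

\begin{theorem}[Su--Zhong {\cite[Theorem~1.1]{SZ}}]\label{thm:main}
If \((X,q)\) has genus two and \(\Gamma(X,q)\) is a lattice, then
\[
  \Area\bigl(\Gamma(X,q)\backslash\Hh\bigr)\geq\frac{3\pi}{5}.
\]
The bound is attained exactly when \(q=\omega^2\) with \((X,\omega)\)
in the \(\GL_2^+(\R)\)-orbit of the double pentagon, and then
\(\Gamma(X,q)\) is conjugate to \(\Delta(2,5,\infty)\).
\end{theorem}

We derive this from a list of the possible elliptic orders.  The list
needs no lattice hypothesis, and one computation gives it for all five
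strata.

\begin{theorem}\label{thm:orders}
Let \((X,q)\) have genus two, and suppose that \(\Gamma(X,q)\) has an
element of finite order \(m\geq2\).  Then \(m\) appears under the
stratum of \((X,q)\) in the following table.
\begin{center}
\begin{tabular}{ccccc}
\toprule
\(\cH(2)\) & \(\cH(1,1)\) & \(\Qns(2,2)\) & \(\cQ(2,1,1)\)
  & \(\cQ(1,1,1,1)\)\\
\midrule
\(2,\ 4,\ 5\) & \(3,\ 5\) & \(2\) & \(5\) & \(2\)\\
\bottomrule
\end{tabular}
\end{center}
If \((X,q)\in\cH(2)\) and \(m=4\) or \(5\), then \((X,q)\) lies in the
\(\GL_2^+(\R)\)-orbit of \((X_m,\dd x^2/y^2)\), where
\[
  X_4:\ y^2=x^5-x,\qquad X_5:\ y^2=x^5-1.
\]
\end{theorem}

\begin{remark}
The proof in \cite{SZ} treats the strata separately.  It uses the
orientation double cover, Vasilyev's quotient \cite{Vasilyev}, the
Birman--Hilden theorem, M\"oller's classification of periodic points
\cite{Moller}, and two nonexistence results: Hubert--Leli\`evre's for
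order three in \(\cH(2)\) \cite{HL}, and Hubert--Schmidt's for
\(\Delta(2,4,\infty)\) \cite{HS}.  None of these is needed here.

We keep the first step of Su and Zhong, the Gauss--Bonnet reduction
\cite[Lemma~4.2]{SZ}, and their idea of using elliptic elements as
obstructions.  They also use the model of
Subsection~\ref{sub:genus-two} in their appendix, and they rotate the
branch points to handle squares with a symmetry of order five
\cite[Proposition~7.1]{SZ}.  Normal forms for such rotations go back to
Bolza \cite{Bolza}.  The closest precedent for
Theorem~\ref{thm:orders} is the work of Mukamel
\cite[Section~2]{Mukamel}, who applies them to one-forms in order to
find orbifold points; the two columns for squares are essentially
there.  Lemma~\ref{lem:veech} is due to Veech, and the trace test in
Proposition~\ref{prop:polygons} is in the spirit of \cite{HS}.  What we
add is the same rotation computation for arbitrary quadratic
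differentials, and the observation that comparing \emph{two} elliptic
orders then settles the bound and the equality case together.
\end{remark}

The proof runs as follows.  A Veech group of area at most \(3\pi/5\) is
conjugate to \(\Delta(2,m,\infty)\) with \(m\in\{3,4,5\}\), so it has
elements of orders \(2\) and \(m\).  Only the first column of the table
allows both.  That column forbids \(m=3\) and leaves one orbit for each
of \(m=4\) and \(m=5\).  These are the orbits of the regular octagon
and the double pentagon, and two explicit matrices on each surface
finish the argument.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the standard facts that we quote;
everything else is proved.  Section~\ref{sec:low-area} reduces to three
triangle groups, and Section~\ref{sec:elliptic} proves
Theorem~\ref{thm:orders}.  Section~\ref{sec:polygons} examines the two
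remaining surfaces and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Veech groups and triangle groups}

The group \(\Gamma(X,q)\) is discrete and is never cocompact
\cite{Veech,EG}.  The group \(\GL_2^+(\R)\) acts on half-translation
surfaces by changing the natural coordinates linearly.  This action
preserves the zero orders and the property of being a square, and it
conjugates Veech groups.  The orbit of \((X,q)\) contains \((X,cq)\)
for all \(c\in\C^*\).

If a lattice \(\Gamma<\PSL_2(\R)\) has a quotient of genus \(h\) with
\(c\) cusps and cone points of orders \(m_1,\dots,m_r\), then
\begin{equation}\label{eq:gb}
  \frac{\Area(\Gamma\backslash\Hh)}{2\pi}
  =(2h-2+c)+\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr).
\end{equation}
For \(m\geq3\), the lattices with \(h=0\), \(c=1\) and exactly two cone
points, of orders \(2\) and \(m\), form a single conjugacy class.  It
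is represented by the Hecke group
\begin{equation}\label{eq:hecke}
  \Delta(2,m,\infty)
  =\bigl\langle\, z\mapsto-1/z,\ \ z\mapsto z+2\cos(\pi/m)\,\bigr\rangle,
\end{equation}
which has area \(\pi(1-2/m)\) and contains elements of orders \(2\) and
\(m\).  See \cite[Chapters~10--11]{Beardon}.

\subsection{Quadratic differentials in genus two}\label{sub:genus-two}

We use the following classical description
\cite[Section~III.7]{FK}.  A surface \(X\) of genus two has a map
\(x:X\to\PP^1\) of degree two, unique up to M\"obius transformations,
whose branch set \(B\subset\PP^1\) has six points.  For any choice of
\(x\), the surface is \(y^2=P(x)\), where
\(P(x)=\prod_{b\in B\cap\C}(x-b)\).  Its holomorphic one-forms are
\((a_0+a_1x)\,\dd x/y\), and its holomorphic quadratic differentials
are
\begin{equation}\label{eq:q}
  q=\frac{R(x)}{P(x)}\,\dd x^2,\qquad R\in\C[x],\quad \deg R\leq2.
\end{equation}

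Let \(D\) be the divisor of degree two on \(\PP^1\) formed by the roots
of \(R\), with \(\infty\) counted \(2-\deg R\) times.  The divisor of
\(q\) is the pullback of \(D\), so the pair \((B,D)\) determines
\((X,q)\) up to scaling \(q\).  Also, \(q\) is a square exactly when
\(D\) is a double point.  The stratum can therefore be read from
\((B,D)\):
\begin{itemize}
\item if \(D=2[p]\), it is \(\cH(2)\) when \(p\in B\) and \(\cH(1,1)\)
  when \(p\notin B\);
\item if \(D=[p]+[p']\) with \(p\neq p'\), it is \(\Qns(2,2)\),
  \(\cQ(2,1,1)\) or \(\cQ(1,1,1,1)\) according as \(B\) contains both,
  one or neither of \(p,p'\).
\end{itemize}

\section{The low-area reduction}\label{sec:low-area}

\begin{lemma}\label{lem:small}
A noncocompact lattice in \(\PSL_2(\R)\) of area at most \(3\pi/5\) is
conjugate to \(\Delta(2,m,\infty)\) for some \(m\in\{3,4,5\}\).
\end{lemma}

\begin{proof}
Let \(a\in(0,3/10]\) be the value of \eqref{eq:gb}.  Since \(c\geq1\),
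the integer \(2h-2+c\) is at least \(-1\), and each cone point
contributes a number in \([1/2,1)\).  If \(2h-2+c\geq0\), then \(a>0\)
forces \(a\geq1/2\).  Hence \(h=0\) and \(c=1\).  Now \(r\leq1\) gives
\(a<0\) and \(r\geq3\) gives \(a\geq1/2\), so \(r=2\) and
\(a=1-1/m_1-1/m_2\).  If both orders were at least \(3\), we would have
\(a\geq1/3\).  So the orders are \(2\) and \(m\), with
\(0<1/2-1/m\leq3/10\), that is, \(3\leq m\leq5\).
\end{proof}

\section{Elliptic elements in genus two}\label{sec:elliptic}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
\textit{Step 1: pass to a rotation of the sphere.}
An element of finite order in \(\PSL_2(\R)\) is conjugate to the class
of a rotation matrix.  After moving \((X,q)\) in its
\(\SL_2(\R)\)-orbit, we may thus assume that the given element comes
from an affine automorphism \(f\) of the form
\(z\mapsto\pm e^{i\theta}z+c\) in natural coordinates.  Then \(f\) is
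holomorphic and
\[
  f^*q=\lambda q,\qquad
  \text{where \(\lambda=e^{2i\theta}\) has order \(m\) in \(\C^*\).}
\]
By the uniqueness of \(x\), we have \(x\circ f=g\circ x\) for a
M\"obius transformation \(g\) with \(g(B)=B\).  Pullback by \(g\)
multiplies the right side of \eqref{eq:q} by \(\lambda\neq1\), so \(g\)
is not the identity.  Some power of \(g\) fixes all six points of
\(B\), so \(g\) has finite order \(n\geq2\).  Choose the coordinate
\(x\) so that \(g(x)=\zeta x\), with \(\zeta\) a primitive \(n\)-th
root of unity.

Let \(N\in\{4,5,6\}\) be the number of points of \(B\) other than \(0\)
and \(\infty\).  These points fall into \(g\)-orbits of size \(n\), so
\[
  n\mid N.
\]
If \(N=5\), we arrange that \(\infty\in B\) and \(0\notin B\), by
replacing \(x\) with \(1/x\) if necessary.  Then \(P\) is \(x^j\) times
a polynomial in \(x^n\), where \(j=1\) if \(N=4\) and \(j=0\)
otherwise.  Substituting \(\zeta x\) for \(x\) in \eqref{eq:q} gives
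\(\zeta^{2-j}R(\zeta x)=\lambda R(x)\).  Hence
\begin{equation}\label{eq:lambda}
  \lambda=\zeta^{\,k+2-j}
  \qquad\text{for every monomial \(x^k\) that occurs in \(R\).}
\end{equation}

\medskip\noindent
\textit{Step 2: \(R\) is not a monomial.}
By \eqref{eq:lambda}, the exponents occurring in \(R\) are congruent
modulo \(n\).  They lie in \(\{0,1,2\}\), so \(n=2\) and
\(R=a_0+a_2x^2\) with \(a_0a_2\neq0\).  Thus \(\lambda=\pm1\), and so
\(m=2\).  The two roots of \(R\) are exchanged by \(g\), so \(B\)
contains both or neither.  The stratum is \(\Qns(2,2)\) or
\(\cQ(1,1,1,1)\), in agreement with the theorem.

\medskip\noindent
\textit{Step 3: \(R\) is a multiple of \(x^k\).}
Now \(D=k[0]+(2-k)[\infty]\), so \(N\) and \(k\) determine the stratum
by Subsection~\ref{sub:genus-two}.  Since \(\zeta^N=1\), equation
\eqref{eq:lambda} shows that \(m\) divides \(N/\gcd(N,k+2-j)\).  The
nine cases are as follows.
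\begin{center}
\small
\begin{tabular}{ccclll}
\toprule
\(N\) & \(B\cap\{0,\infty\}\) & \(\lambda\)
  & \(k=0\) & \(k=1\) & \(k=2\)\\
\midrule
\(6\) & \(\varnothing\) & \(\zeta^{k+2}\)
  & \(\cH(1,1)\), \(m\mid3\)
  & \(\cQ(1,1,1,1)\), \(m\mid2\)
  & \(\cH(1,1)\), \(m\mid3\)\\
\(5\) & \(\{\infty\}\) & \(\zeta^{k+2}\)
  & \(\cH(2)\), \(m\mid5\)
  & \(\cQ(2,1,1)\), \(m\mid5\)
  & \(\cH(1,1)\), \(m\mid5\)\\
\(4\) & \(\{0,\infty\}\) & \(\zeta^{k+1}\)
  & \(\cH(2)\), \(m\mid4\)
  & \(\Qns(2,2)\), \(m\mid2\)
  & \(\cH(2)\), \(m\mid4\)\\
\bottomrule
\end{tabular}
\end{center}
Sorting the entries by stratum proves the first assertion.

Finally, let \((X,q)\in\cH(2)\) and \(m\in\{4,5\}\).  The table gives
\(N=m\), and \(m\mid n\mid N\) gives \(n=m\).  So \(B\cap\C^*\) is one
orbit of \(g\), and after rescaling \(x\) it is the set of \(m\)-th
roots of unity.  Thus \(X=X_m\).  If \(m=5\), then \(k=0\).  If
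\(m=4\), then \(k=0\) or \(2\), and the change \(x\mapsto1/x\)
preserves \(B\) and exchanges these two cases.  So we may take \(k=0\),
and \(q\) is a scalar multiple of \(\dd x^2/y^2\).
\end{proof}

\begin{corollary}\label{cor:two-orders}
Let \((X,q)\) have genus two, and suppose that \(\Gamma(X,q)\) has an
element of order \(2\) and an element of finite order \(m\geq3\).  Then
\(m\in\{4,5\}\), and \((X,q)\) lies in the \(\GL_2^+(\R)\)-orbit of
\((X_m,\dd x^2/y^2)\).
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:orders}, only the column of \(\cH(2)\) contains
both \(2\) and a larger number.
\end{proof}

In particular, no Veech group in genus two contains a conjugate of
\(\PSL_2(\Z)\), which recovers \cite[Theorem~1.2]{SZ}.

\section{The two polygons and the equality case}\label{sec:polygons}

\subsection{A rotation and a shear}

For \(\ell\in\{5,8\}\), let \(\Pi\subset\C\) be the regular
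\(\ell\)-gon inscribed in the unit circle with a vertex at \(i\).  The
\emph{regular octagon} \(M_8\) is made from \(\Pi\), and the
\emph{double pentagon} \(M_5\) from disjoint copies of \(\Pi\) and
\(-\Pi\), by gluing each side \(e\) to the side \(-e\) by a
translation.  In both cases all vertices become one point and the Euler
characteristic is \(-2\).  With the form \(\dd z\), these are
translation surfaces of genus two.  Write
\[
  \rho_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
                             \sin\theta&\cos\theta\end{pmatrix},
  \qquad
  u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]

\begin{lemma}[Veech {\cite{Veech}}]\label{lem:veech}
The group \(\Gamma(M_8)\) contains \(\rho_{\pi/4}\) and
\(u_{2\cot(\pi/8)}\).  The group \(\Gamma(M_5)\) contains
\(\rho_{\pi/5}\) and \(u_{2\cot(\pi/5)}\).
\end{lemma}

\begin{proof}
Rotation by \(\pi/4\) preserves the octagon, and rotation by \(\pi/5\)
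exchanges the two pentagons.  Both respect the gluing.

Put \(\beta=\pi/\ell\).  The horizontal lines through the vertices cut
\(\Pi\) into trapezoids, where a triangle counts as a trapezoid with
one base of length zero.  If the vertices of such a trapezoid \(\tau\)
are at angular distances \(\alpha\pm\beta\) from \(i\), then the sum of
its bases and its height are
\begin{align*}
  2\sin(\alpha-\beta)+2\sin(\alpha+\beta)&=4\sin\alpha\cos\beta,\\
  \cos(\alpha-\beta)-\cos(\alpha+\beta)&=2\sin\alpha\sin\beta.
\end{align*}
The piece \(-\tau\) is distinct from \(\tau\), and the two are glued
along their slanted sides into a horizontal cylinder with this
circumference and height.  So \(M_\ell\) is a union of horizontal
cylinders, each with circumference \(2\cot\beta\) times its height.  On
each cylinder, the shear \(u_{2\cot\beta}\) defines a full twist that
fixes the boundary pointwise.  These twists fit together into an affine
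automorphism of \(M_\ell\).
\end{proof}

\begin{proposition}\label{prop:polygons}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The group \(\Gamma(M_8)\) has elements of orders \(2\) and \(4\),
  but is not conjugate to \(\Delta(2,4,\infty)\).
\item The group \(\Gamma(M_5)\) contains a conjugate of
  \(\Delta(2,5,\infty)\).  In particular, it has elements of orders
  \(2\) and \(5\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The classes of \(\rho_{\pi/2}\) and \(\rho_{\pi/4}\) have orders
\(2\) and \(4\).  In the coordinate \(v=z/\sqrt2\), the generators
\eqref{eq:hecke} of \(\Delta(2,4,\infty)\) become \(v\mapsto-1/(2v)\)
and \(v\mapsto v+1\), which have rational coefficients.  Hence the
conjugacy invariant \(\tr^2/\det\) is rational on all of
\(\Delta(2,4,\infty)\).  But for \(t=2\cot(\pi/8)=2+2\sqrt2\), the
group \(\Gamma(M_8)\) contains
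\[
  u_t\,\rho_{\pi/2}=\begin{pmatrix}t&-1\\1&0\end{pmatrix},
  \qquad\text{for which}\quad \tr^2/\det=12+8\sqrt2 .
\]

(ii) Put \(c=\cos(\pi/5)\) and \(s=\sin(\pi/5)\), and use the
coordinate \(w=sz-c\) on \(\Hh\).  The shear \(z\mapsto z+2c/s\)
becomes \(w\mapsto w+2c\).  The rotation \(z\mapsto(cz-s)/(sz+c)\)
becomes
\[
  w\longmapsto s\,\frac{cz-s}{sz+c}-c=\frac{-1}{sz+c}=\frac{-1}{w+2c}.
\]
These two maps generate the same group as \(w\mapsto-1/w\) and
\(w\mapsto w+2c\), which is \(\Delta(2,5,\infty)\) by
\eqref{eq:hecke}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:polygons}, Corollary~\ref{cor:two-orders}
applies to \(M_8\) with \(m=4\) and to \(M_5\) with \(m=5\).  The two
orbits in that corollary are therefore the orbits of \(M_8\) and
\(M_5\), respectively.

Suppose that \((X,q)\) has genus two and that \(\Gamma(X,q)\) is a
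lattice of area at most \(3\pi/5\).  It is not cocompact, so by
Lemma~\ref{lem:small} it is conjugate to \(\Delta(2,m,\infty)\) with
\(m\in\{3,4,5\}\), and it has elements of orders \(2\) and \(m\).
Corollary~\ref{cor:two-orders} excludes \(m=3\).  If \(m=4\), the
corollary puts \((X,q)\) in the orbit of \(M_8\), contrary to
Proposition~\ref{prop:polygons}(i).  Hence \(m=5\).  The area is then
exactly \(3\pi/5\), and the corollary puts \((X,q)\) in the orbit of
\(M_5\).  This proves the lower bound, and shows that equality forces
both the stated orbit and the stated group.

Conversely, the discrete group \(\Gamma(M_5)\) contains a lattice of
area \(3\pi/5\) by Proposition~\ref{prop:polygons}(ii).  It is
therefore a lattice of area at most \(3\pi/5\), and by the lower bound
its area is exactly \(3\pi/5\).  Every surface in the orbit of \(M_5\)
has a conjugate Veech group, and so attains the bound.
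\end{proof}

\begin{thebibliography}{99}

\bibitem{Beardon}
A.~F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts
in Mathematics 91, Springer, 1983.

\bibitem{Bolza}
O.~Bolza, \emph{On binary sextics with linear transformations into
themselves}, Amer. J. Math. \textbf{10} (1887), 47--70.

\bibitem{EG}
C.~J. Earle and F.~P. Gardiner, \emph{Teichm\"uller disks and Veech's
\(\mathcal F\)-structures}, in Extremal Riemann Surfaces, Contemp.
Math. \textbf{201}, Amer. Math. Soc., 1997, 165--189.

\bibitem{FK}
H.~M. Farkas and I.~Kra, \emph{Riemann Surfaces}, 2nd ed., Graduate
Texts in Mathematics 71, Springer, 1992.

\bibitem{HL}
P.~Hubert and S.~Leli\`evre, \emph{Prime arithmetic Teichm\"uller discs
in \(\cH(2)\)}, Israel J. Math. \textbf{151} (2006), 281--321.

\bibitem{HS}
P.~Hubert and T.~A. Schmidt, \emph{Invariants of translation surfaces},
Ann. Inst. Fourier \textbf{51} (2001), 461--495.

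\bibitem{Moller}
M.~M\"oller, \emph{Periodic points on Veech surfaces and the
Mordell--Weil group over a Teichm\"uller curve}, Invent. Math.
\textbf{165} (2006), 633--649.

\bibitem{Mukamel}
R.~E. Mukamel, \emph{Orbifold points on Teichm\"uller curves and
Jacobians with complex multiplication}, Geom. Topol. \textbf{18}
(2014), 779--829; arXiv:1606.04967.

\bibitem{SZ}
X.~Su and Y.~Zhong, \emph{Minimal hyperbolic area of Teichm\"uller
curves in genus two}, arXiv:2608.01984 (2026).

\bibitem{Vasilyev}
S.~Vasilyev, \emph{Genus two Veech surfaces arising from general
quadratic differentials}, arXiv:math/0504180 (2005).

\bibitem{Veech}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein
series and an application to triangular billiards}, Invent. Math.
\textbf{97} (1989), 553--583.

\end{thebibliography}

\end{document}
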